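\documentclass[12pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref, geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bR}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\m}{\mathfrak m}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\widehat X}
\newcommand{\hH}{\widehat H}
\newcommand{\hM}{\widehat M}
\newcommand{\hp}{\widehat\pi}
\newcommand{\Tp}{\textup{(T$_+$)}}
\newcommand{\Tm}{\textup{(T$_-$)}}
\newcommand{\Rh}{\textup{(R$_h$)}}

\begin{document}

\title[Perturbations of the num\'eraire without sigma-boundedness]
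{Second-order analysis of the expected utility maximization problem under perturbations of the num\'eraire, without sigma-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a general semimartingale market, we expand the indirect utility to the second order in the initial wealth and the num\'eraire, allowing the optimal portfolio to lie on the boundary of the natural constraints. The second-order term is the value of a quadratic hedging problem penalized by the curvature of these constraints. The expansion holds for every market with one stock, and in any dimension if the constraints are piecewise $C^2$. For arbitrary markets we give a necessary and sufficient condition for it, and we show that with two stocks there may be no second-order expansion at all. The exponential moment assumption of earlier work is replaced by tail conditions, which are also necessary when the relative risk aversion stays on one side of $1$. We also differentiate the optimal strategy in the semimartingale topology.
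\end{abstract}

\maketitle

\section{Introduction}

Optimal investment problems in incomplete markets can rarely be solved explicitly, and one often resorts to expansions around a reference model. For utilities with bounded relative risk aversion, Kramkov and S\^irbu \cite{KS06a} proved that the indirect utility is twice differentiable in the initial wealth if prices are \emph{sigma-bounded} in units of the optimal wealth. Mostovyi \cite{Mos20} obtained a joint quadratic expansion in the initial wealth and in the parameter $\eps$ of the num\'eraires $N^\eps=\mathcal E(\eps\theta\cdot R)$, where $R$ is the vector of returns. Besides sigma-boundedness, his theorem requires that $\theta\cdot R$ have bounded jumps, and that its terminal value and quadratic variation have an exponential moment. Examples in these two papers show that the assumptions cannot simply be deleted. They do not tell what happens in their absence.

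Sigma-boundedness is a substantial restriction. It forces the optimal portfolio into the interior of the \emph{natural constraints} of \cite{KK07}, the set of portfolios that no jump can make insolvent. For instance, if the relative jumps of a single stock have support $[-1,\infty)$, this set is $[0,1]$. The assumption then fails whenever the investor holds no stock, or nothing but stock.

We remove sigma-boundedness, and our results are as follows.
\begin{enumerate}
\item If the natural constraints are piecewise $C^2$, the primal and dual value functions have second-order expansions (Theorem \ref{thmMain}). This covers \emph{every} market with one stock, and it contains the expansion of \cite{Mos20}. The second-order term includes a curvature penalty and need not be a quadratic form.
\item For an arbitrary market, we give a necessary and sufficient local condition for this expansion (Theorem \ref{thmExact}), and likewise for the formula of \cite{Mos20} (Corollary \ref{corExact}). Some condition is needed: with two stocks, even a one-sided second-order expansion may fail to exist (Example \ref{exTwo}).
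\item Jumps of $\theta\cdot R$ need only be bounded from below, as positivity of $N^\eps$ demands. The exponential moment is replaced by two tail conditions, each of which is necessary in the presence of the other. One of them is automatic if the relative risk aversion stays on one side of $1$.
\item The optimal strategy itself is directionally differentiable (Theorem \ref{thmOpt}).
\item Under the exponential moment assumption, the value function has a Lipschitz gradient in every market. Hence a quadratic expansion holds at almost every nearby point (Theorem \ref{thmC11}).
\end{enumerate}

Second-order expansions have been obtained for random endowments in \cite{KS06b}, for the market price of risk in \cite{LMZ18,MS19}, for more general perturbations of the dynamics in \cite{MS24}, and for preferences in \cite{MosEnv}. Higher orders are reached in \cite{MSZ24,MZ26} for stochastically dominant markets and in \cite{AKS26} for logarithmic utility and continuous prices. As far as we know, none of these works gives an expansion for a general utility and a general semimartingale when the natural constraints bind.

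The closest paper is \cite{Mos20}. From it we take the model, and from \cite{KS06a} the change of measure and num\'eraire. Those papers match a primal and a dual expansion, using complementary spaces of martingales that can be approximated by bounded ones. Such an approximation is unavailable here, so we identify the limit of the rescaled primal problems directly. The curvature we use comes from the second subderivative of \cite[Chapter 13]{RW98}. Its role in sensitivity analysis is classical, see \cite{BS00}, as well as \cite{Mig76,Har77} for the case of zero curvature and \cite{AB18,CW20} for infinite-dimensional versions. What has to be shown here is that the curvature of the set of terminal wealths is the time integral of finite-dimensional curvatures, and when large jumps add no further cost. With polyhedral constraints, our limit problem is a cone-constrained hedging problem akin to those of \cite{CS13}.

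Section \ref{secModel} sets up the model, and Section \ref{secThms} states the expansion theorems. Optimal strategies are the subject of Section \ref{secOpt}. All proofs are in Section \ref{secProofs}, and Section \ref{secEx} gives counterexamples.

\section{Model}\label{secModel}

\subsection{The family of num\'eraires}
We work on $(\Omega,\mathcal F_T,(\mathcal F_t)_{t\in[0,T]},\mathbb P)$ with the usual conditions and trivial $\mathcal F_0$. The returns of $d$ stocks form a semimartingale $R=(\rho^1,\dots,\rho^d)$ with $R_0=0$ and $\Delta\rho^i>-1$. The prices are $S=(1,\mathcal E(\rho^1),\dots,\mathcal E(\rho^d))$. For a predictable $R$-integrable process $\theta$, we set
\[
N^\eps:=\mathcal E(\eps\theta\cdot R),\quad \eps\in[0,\eps_0],\qquad\text{where } \eps_0\in(0,1] \text{ and } \eps_0\Delta(\theta\cdot R)\ge-\tfrac12 .
\]
Such an $\eps_0$ exists if and only if $N^\eps$ is strictly positive for some $\eps>0$. Negative values of $\eps$ are covered by applying our results to $-\theta$.

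\subsection{Primal and dual problems}
\begin{as}\label{asU}
The utility $U\in C^2(0,\infty)$ satisfies $U'>0$ and
\[
0<c_1\le A(x):=-\frac{xU''(x)}{U'(x)}\le c_2<\infty,\qquad x>0 .
\]
\end{as}
Let $\mathcal X(x,0)$ be the set of nonnegative processes $x+H\cdot S$. Let $\mathcal Y(y,0)$ be the set of nonnegative processes $Y$ with $Y_0=y$ such that $XY$ is a supermartingale for all $X\in\mathcal X(1,0)$. The corresponding sets for the prices $S/N^\eps$ are
$\mathcal X(x,\eps)=\mathcal X(x,0)/N^\eps$ and $\mathcal Y(y,\eps)=\mathcal Y(y,0)N^\eps$, see \cite{Mos20}. With $V(y):=\sup_{x>0}(U(x)-xy)$, the value functions are
\[
u(x,\eps):=\sup_{X\in\mathcal X(x,\eps)}\mathbb E[U(X_T)],\qquad
v(y,\eps):=\inf_{Y\in\mathcal Y(y,\eps)}\mathbb E[V(Y_T)] .
\]
An undefined expectation is read as $-\infty$ in the first problem and as $+\infty$ in the second.

\subsection{Absence of arbitrage}
\begin{as}\label{asNA}
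The set $\mathcal Y(1,0)$ contains a strictly positive element, and $u(\cdot,0)<\infty$.
\end{as}
The abstract theorems of \cite{KS99} then apply whenever $u(\cdot,\eps)$ is finite, see \cite[Section 2]{Mos20}. They give the following. The function $u(\cdot,\eps)$ is concave and differentiable, and $v(y,\eps)=\sup_{x>0}(u(x,\eps)-xy)$. The optimizers $\hX(x,\eps)$ and $\widehat Y(y,\eps)$ exist. For $y=u_x(x,\eps)$ we have $\widehat Y_T(y,\eps)=U'(\hX_T(x,\eps))$, and the product of the optimizers is a strictly positive martingale.

From now on $x>0$ is fixed, $y:=u_x(x,0)$, and $\hX:=\hX(x,0)=x\mathcal E(\hp\cdot R)$. We define the probability measure $\bR$, with expectation $\E$, by
\[
\frac{d\bR}{d\mathbb P}:=\frac{\hX_TU'(\hX_T)}{xy}.
\]
This is the measure $\mathbb R(x)$ of \cite{KS06a,Mos20}. Under it, $X/\hX$ is a supermartingale for every $X\in\mathcal X(x,0)$.

\subsection{Technical assumptions}
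Let $F:=-\theta\cdot R_T$ and $G:=[\theta\cdot R,\theta\cdot R]_T$. The next assumption makes the second-order coefficients meaningful.
\begin{as}\label{asMom}
$\E[F^2+G]<\infty$.
\end{as}
\emph{Assumptions \ref{asU}, \ref{asNA} and \ref{asMom} are in force throughout.} It remains to control the rare event on which the perturbation is large,
\[
\cT_\eps:=\{|\log N^\eps_T|>1\}.
\]
Call a family $(X^\eps)\subset\mathcal X(x,0)$ \emph{near-optimal} if $u(x,0)-\mathbb E[U(X^\eps_T)]=O(\eps^2)$ as $\eps\downarrow0$. We consider two conditions.
\begin{itemize}
\item[\Tp] For every near-optimal family,
$\mathbb E\big[\big(U(X^\eps_T/N^\eps_T)-U(\hX_T)\big)^+1_{\cT_\eps}\big]=o(\eps^2)$.
\item[\Tm] For some near-optimal family,
$\mathbb E\big[\big(U(X^\eps_T/N^\eps_T)-U(\hX_T)\big)^-1_{\cT_\eps}\big]=o(\eps^2)$.
\end{itemize}
The first says that one cannot profit cheaply from $\cT_\eps$. The second says that one can insure cheaply against it. Both follow from the hypothesis of \cite{Mos20},
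\begin{equation}\label{expMom}
\E\big[e^{\delta(|F|+G)}\big]<\infty\quad\text{for some }\delta>0,
\end{equation}
and often from much less.

\begin{prop}\label{propTails}
\begin{enumerate}
\item \Tp\ holds if $c_1\ge1$. For $c_1<1$, it holds if $\E[(N^\eps_T)^{1-1/c_1}1_{\cT_\eps}]=o(\eps^2)$, in particular if $F^++G$ has an exponential moment under $\bR$.
\item \Tm\ holds if $c_2\le1$. For $c_2>1$, it holds if $\E[(N^\eps_T)^{c_2-1}1_{\cT_\eps}]=o(\eps^2)$, in particular if $F^-$ has an exponential moment under $\bR$.
\item For $c_2>1$, \Tm\ also holds if $\theta\cdot R$ has bounded jumps, $\sup_t\theta\cdot R_t\in\mathbb L^2(\bR)$, and $\E[(\hX_T/\hX_\tau)^{c_2-1}\,|\,\mathcal F_\tau]$ is bounded uniformly over stopping times $\tau\le T$.
\end{enumerate}
\end{prop}
For example, in the Black--Scholes model with constant relative risk aversion at least $1$, all our integrability requirements reduce to $\E[G]<\infty$.

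\section{Expansion Theorems}\label{secThms}

Perturbations are denoted by $h=(h_1,h_2)\in\R\times[0,\infty)$, and we put
\[
f^h:=\frac{h_1}{x}+h_2F .
\]
The envelope theorem holds in every market, with a quadratic remainder.

\begin{thm}\label{thmEnv}
Suppose \Tp\ and \Tm. Then $u(\cdot,\eps)$ is finite for small $\eps$, and
\[
u(x+h_1,h_2)=u(x,0)+xy\E[f^h]+O(|h|^2),\qquad h\to0 .
\]
\end{thm}

\subsection*{Natural constraints and their curvature}
The returns in units of $\hX$ are described by
\[
\Gamma:=R-[R^c,\hp\cdot R^c]-\sum_{t\le\cdot}\frac{\hp_t^\top\Delta R_t}{1+\hp_t^\top\Delta R_t}\,\Delta R_t .
\]
By Lemma \ref{lemStructure} below, $\Gamma$ is a special semimartingale under $\bR$. Choose a bounded predictable increasing process $\Lambda$ with respect to which the characteristics of $R$ under $\mathbb P$ and of $\Gamma$ under $\bR$ have densities. Let $\nu^R$ be the L\'evy kernel of $R$. Let $(b,c,\nu)$ be the drift (without truncation), covariance and L\'evy kernel of $\Gamma$. On the predictable $\sigma$-field we use the finite measure $\m:=\bR\otimes d\Lambda$. The abbreviation ``a.e.'' refers to $\m$, and the arguments $(\omega,t)$ are suppressed.

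The natural constraints are
\[
\fC:=\{\pi\in\R^d:\ 1+\pi^\top z\ge0\text{ for }\nu^R\text{-almost all }z\}.
\]
This closed convex set contains the unit simplex, so it has nonempty interior. It does not depend on $U$. Optimality of $\hp$ makes $b$ an outer normal to $\fC$ at $\hp$ (Lemma \ref{lemStructure}). For $s>0$ we define
\begin{equation}\label{defk}
k_s(w):=\begin{cases}-2b^\top w/s,&\hp+sw\in\fC,\\ +\infty,&\text{otherwise},\end{cases}
\qquad\quad
\underline\kappa(\xi):=\liminf_{s\downarrow0,\ w\to\xi}k_s(w).
\end{equation}
The \emph{curvature} $\kappa:\R^d\to[0,\infty]$ is the largest lower semicontinuous convex function below $\underline\kappa$. It is positively homogeneous of degree two, vanishes at $0$, and is infinite unless $b^\top\xi=0$.

To measure the risk of a position, for $s\ge0$ we set
\[
\Psi_s(a):=\frac{a^2}{1+\sqrt{1+s^2a^2}},\qquad
q_s(w):=\tfrac12w^\top cw+\int\Psi_s(w^\top z)\,\nu(dz).
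\]
The function $q_s$ is finite for $s>0$ and increases to the possibly infinite quadratic form $q_0$ as $s\downarrow0$.

\subsection*{The auxiliary optimization problem}
Let $\mathcal H$ be the cone of predictable processes $H$ with $\int(q_0(H)+\kappa(H))\,d\m<\infty$. For these, $H\cdot\Gamma$ is a square-integrable $\bR$-martingale. We set
\begin{equation}\label{aux}
I(h):=\min_{H\in\mathcal H}\left\{\E\Big[(H\cdot\Gamma_T)^2+\big(A(\hX_T)-1\big)\big(H\cdot\Gamma_T+f^h\big)^2\Big]+\int\kappa(H)\,d\m\right\},
\end{equation}
\begin{equation}\label{defQ}
Q(h):=xy\left(h_2^2\,\E[G]-\frac{h_1^2}{x^2}-I(h)\right).
\end{equation}
By Lemma \ref{lemStructure}, a minimizer $H^h$ exists and $H^h\cdot\Gamma$ is unique. The function $Q$ is continuously differentiable and positively homogeneous of degree two.

\begin{as}\label{asC2}
For a.e.\ $(\omega,t)$, the set $\fC$ coincides near $\hp$ with $\{g_1\le0,\dots,g_m\le0\}$, where $m\ge0$, the $g_i$ are convex $C^2$ functions vanishing at $\hp$, and some $w^\circ\in\R^d$ satisfies $\nabla g_i(\hp)^\top w^\circ<0$ for all $i$.
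\end{as}
No measurability or uniformity in $(\omega,t)$ is required. The assumption holds whenever $\fC$ is a polyhedron. In particular it holds if $d=1$, if $R$ is continuous, or if the closed convex hull of the support of $\nu^R$ is a polyhedron. Under it, $\kappa(\xi)$ is finite exactly when $b^\top\xi=0$ and $\nabla g_i(\hp)^\top\xi\le0$ for all $i$, and then
\begin{equation}\label{kappaC2}
\kappa(\xi)=\max\Big\{\sum_i\lambda_i\,\xi^\top\nabla^2g_i(\hp)\,\xi:\ \lambda_i\ge0,\ \sum_i\lambda_i\nabla g_i(\hp)=b\Big\}.
\end{equation}

\begin{thm}\label{thmMain}
Suppose \Tp, \Tm\ and Assumption \ref{asC2}. Then, as $h\to0$,
\begin{align}
u(x+h_1,h_2)&=u(x,0)+xy\E[f^h]+\tfrac12Q(h)+o(|h|^2),\label{expU}\\
v(y+h_1,h_2)&=v(y,0)-xh_1+xyh_2\E[F]+\tfrac12\max_{a\in\R}\{Q(a,h_2)-2ah_1\}+o(|h|^2).\label{expV}
\end{align}
\end{thm}

\begin{rem}\label{remOld}
Let $Q^\circ$ be defined as $Q$, but with $\kappa$ replaced by the function equal to $0$ on $\{b^\top\xi=0\}$ and to $\infty$ elsewhere. Let $H^{\circ,h}$ be the corresponding minimizer. The minimization is then over all square-integrable $\bR$-martingales of the form $H\cdot\Gamma$. Expanding the squares shows that $Q^\circ(h)=h^\top H_u(x,0)h$, with the matrix $H_u(x,0)$ of \cite[Section 3]{Mos20}. We always have $Q\le Q^\circ$.

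If $S/\hX$ is sigma-bounded, its jumps are dominated by a predictable process, and hence so are those of $\Gamma$. By Lemma \ref{lemStructure}, $\hp$ is then interior to $\fC$. So Assumption \ref{asC2} holds with $m=0$, and $b=0$, $\kappa=0$, $Q=Q^\circ$. Applying Theorem \ref{thmMain} to $\pm\theta$ recovers the expansion of \cite{Mos20}.
\end{rem}

We turn to arbitrary markets. For $\kappa(\xi)<\infty$, the quantity
\[
r_s(\xi):=\inf_{w\in\R^d}\Big\{q_s(w-\xi)+\big(k_s(w)-\kappa(\xi)\big)^+\Big\}
\]
measures how well a feasible step of size $s$ imitates $\xi$ at the cost $\kappa(\xi)$. Consider the condition
\begin{itemize}
\item[\Rh] $\int r_s(H^h)\,d\m\to0$ as $s\downarrow0$.
\end{itemize}
Taking $w=0$ gives $r_s\le q_0$, so \Rh\ just says that $r_s(H^h)\to0$ in measure. It holds for every $h$ under Assumption \ref{asC2} (Lemma \ref{lemC2}).

\begin{thm}\label{thmExact}
Fix $h$ with $h_2>0$. In every market, any two of the following statements imply the third.
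\begin{enumerate}
\item $u(x+sh_1,sh_2)=u(x,0)+sxy\E[f^h]+\frac{s^2}2Q(h)+o(s^2)$ as $s\downarrow0$.
\item \Tp\ holds.
\item \Tm\ and \Rh\ hold.
\end{enumerate}
Moreover, \Tp\ alone implies the inequality ``$\le$'' in {\rm(1)}. If $h_2=0$, then {\rm(1)} is equivalent to \Rh. Finally, Theorem \ref{thmMain} remains true with Assumption \ref{asC2} replaced by \Rh\ for all $h$.
\end{thm}

\begin{cor}\label{corExact}
\begin{enumerate}
\item Let $d=1$ or, more generally, let Assumption \ref{asC2} hold. If $c_1\ge1$, then \eqref{expU} is equivalent to \Tm. If $c_2\le1$, then \eqref{expU} is equivalent to \Tp.
\item Suppose \Tp\ and \Tm. The expansion in Theorem \ref{thmExact}{\rm(1)} holds with $Q^\circ$ in place of $Q$ if and only if
\begin{equation}\label{oldCrit}
\int\inf_{w\in\R^d}\big\{q_s(w-H^{\circ,h})+k_s(w)\big\}\,d\m\to0,\qquad s\downarrow0 .
\end{equation}
\end{enumerate}
\end{cor}

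Under \eqref{expMom}, points without a quadratic expansion are exceptional. Moreover, $Q$ then governs the derivative of the gradient, which is not claimed in \cite{Mos20}.

\begin{thm}\label{thmC11}
Suppose \eqref{expMom}. In every market there is $r>0$ such that $u$ has a Lipschitz gradient on $B:=[x-r,x+r]\times[0,r]$. Consequently $u$ is twice differentiable at Lebesgue-almost every point of $B$. If \eqref{expU} holds, then
\[
\nabla u(x+h_1,h_2)=\nabla u(x,0)+\tfrac12\nabla Q(h)+o(|h|).
\]
\end{thm}

\section{Derivatives of the optimal strategies}\label{secOpt}

The optimal proportions $\hp(x',\eps)$ of wealth held in the stocks are defined by $N^\eps\hX(x',\eps)=x'\mathcal E(\hp(x',\eps)\cdot R)$. In \cite{Mos20}, the terminal wealth is differentiated and nearly optimal strategies are constructed. Here we differentiate the optimal strategy itself.

\begin{thm}\label{thmOpt}
Suppose \Tp, \Tm\ and \Rh. As $s\downarrow0$ and $h'\to h$,
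\[
\frac{\hX_T(x+sh_1',sh_2')-\hX_T}{s}\to\hX_T\big(H^h\cdot\Gamma_T+f^h\big)\quad\text{in probability},
\]
\[
\frac{\hp(x+sh_1',sh_2')-\hp}{s}\cdot R\to H^h\cdot R\quad\text{in the semimartingale topology}.
\]
\end{thm}

\section{Proofs}\label{secProofs}

In this section, martingale notions and $\mathbb L^p$ refer to $\bR$. The letters $C$ and $\gamma$ denote positive constants that may change from line to line. We write $\Psi:=\Psi_1$, so that $\Psi(a)=\sqrt{1+a^2}-1$ and $\Psi_s(a)=s^{-2}\Psi(sa)$. The functions $\Psi_s$ are even and convex, they decrease in $s$, and
\begin{equation}\label{Psi}
\tfrac13\min\big(a^2,\tfrac{|a|}s\big)\le\Psi_s(a)\le\min\big(\tfrac{a^2}2,\tfrac{|a|}s\big),\qquad \Psi_s(a+a')\le2\Psi_s(a)+2\Psi_s(a').
\end{equation}

We use the following standard facts. If both $\Gamma$ and $K\cdot\Gamma$ are special, the drift of the latter is $\int b^\top K\,d\Lambda$. If $\int(q_1(K)+|b^\top K|)\,d\Lambda<\infty$ a.s., then $K$ is $\Gamma$-integrable (see \cite[Section III.6]{JS03}). Martingales whose terminal values converge in $\mathbb L^1$ converge in the semimartingale topology. The set of all integrals $K\cdot\Gamma$ is closed in that topology \cite{Mem80}.

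\subsection{The admissible set and its local geometry}
Let $\cZ:=\{X/\hX:X\in\mathcal X(x,0)\}$ and $\mathfrak N:=\{w\in\R^d:q_1(w)=0\}$. The latter is a linear subspace.

\begin{lem}\label{lemStructure}
\begin{enumerate}
\item $\cZ$ is the set of nonnegative processes $1+K\cdot\Gamma$, and $\Gamma$ is special.
\item A.e., $\fC-\hp=\{w:1+w^\top z\ge0\ \nu\text{-a.e.}\}$, and $b^\top w\le0$ on this set.
\item The functions $q_s,k_s,\kappa$ are invariant under translations by $\mathfrak N$. On $\mathfrak N^\perp$, $q_1$ is continuous, positive off the origin, and grows at least linearly.
\item $\kappa(H)$ and $r_s(H)$ are predictable for predictable $H$. The infimum defining $r_s$ may be taken over $\mathbb Q^d$.
\item Problem \eqref{aux} has a minimizer, $H^h\cdot\Gamma$ is unique, and $Q$ is $C^1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \cite[Lemma 3.4]{KK07}, $\mathcal E(\pi\cdot R)/\mathcal E(\hp\cdot R)=\mathcal E((\pi-\hp)\cdot\Gamma)$. So the components of $xS/\hX$ are $\mathcal E((e^i-\hp)\cdot\Gamma)$, where $e^0=0$ and $e^1,\dots,e^d$ is the standard basis. Hence $S/\hX$ and $\Gamma$ generate the same integrals. The first claim follows, since self-financing is invariant under a change of num\'eraire. Each $(e^i-\hp)\cdot\Gamma$ is the stochastic logarithm of a positive supermartingale and is therefore special. Subtracting the case $i=0$ shows that $\Gamma$ is special.

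(2) We have
\[
1+w^\top\Delta\Gamma=\frac{1+(\hp+w)^\top\Delta R}{1+\hp^\top\Delta R}.
\]
By compensation, the two closed convex sets a.e.\ contain the same rational points. As $\fC$ has nonempty interior, they coincide. For rational $w$, let $K:=\frac12w1_{\{\hp+w\in\fC\}}$. Then $\mathcal E(K\cdot\Gamma)\in\cZ$ is a positive supermartingale, so $b^\top K\le0$ a.e.

(3) By (2), $\fC+\mathfrak N=\fC$, and $b$ is orthogonal to $\mathfrak N$. The rest holds because $q_1$ is finite, convex and vanishes exactly on $\mathfrak N$.

(4) The function $k_s$ is linear on a closed convex set in which rational points are dense, and $q_s$ is continuous. This gives the claim about $\mathbb Q^d$, as well as
\[
\underline\kappa(\xi)=\sup_{n\ge1}\,\inf\big\{k_s(w)+n|w-\xi|:\ s\in\mathbb Q\cap(0,1/n),\ w\in\mathbb Q^d\big\}.
\]
Thus $\underline\kappa$ is a normal integrand, and so is its biconjugate $\kappa$ \cite[Chapter 14]{RW98}.

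(5) The square-integrable martingales $H\cdot\Gamma$ form a Hilbert space with $\E[(H\cdot\Gamma_T)^2]=2\int q_0(H)\,d\m$. On this space $\int\kappa(H)\,d\m$ is convex, and it is lower semicontinuous by (3) and Fatou's lemma. Write $\alpha=H\cdot\Gamma_T$ and $A=A(\hX_T)$. The expectation in \eqref{aux} equals
\[
\E\big[A\alpha^2+2(A-1)f^h\alpha+(A-1)(f^h)^2\big],
\]
which is continuous and strongly convex in $\alpha$. So there is a unique minimizer, and it is Lipschitz in $h$. Since $h$ enters the middle term linearly, $I$ is $C^1$.
\end{proof}

\begin{lem}\label{lemC2}
Under Assumption \ref{asC2}, $\kappa$ is given by \eqref{kappaC2}, and \Rh\ holds for every $h$.
\end{lem}
\begin{proof}
Fix $(\omega,t)$, and evaluate all derivatives of the $g_i$ at $\hp$. If $\underline\kappa(\xi)<\infty$, then $b^\top\xi=0$ and $\nabla g_i^\top\xi\le0$ for all $i$. Take $\xi$ with these properties and denote the right-hand side of \eqref{kappaC2} by $\kappa_0(\xi)$. The set of multipliers $\lambda$ is nonempty and compact, because $b$ is normal to $\fC$ and $w^\circ$ exists. If $\hp+sw\in\fC$ with $s\downarrow0$ and $w\to\xi$, then
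\[
0\ge\sum_i\lambda_ig_i(\hp+sw)=sb^\top w+\frac{s^2}2\sum_i\lambda_i\xi^\top\nabla^2g_i\,\xi+o(s^2).
\]
Hence $\underline\kappa(\xi)\ge\kappa_0(\xi)$.

Since $b^\top\xi=0$, every multiplier is supported on $J:=\{i:\nabla g_i^\top\xi=0\}$. By linear programming duality there is $w'$ with $-b^\top w'=\kappa_0(\xi)$ and $\nabla g_i^\top w'+\xi^\top\nabla^2g_i\,\xi\le0$ for $i\in J$. Fix $\eta>0$ and put $\bar w:=(w'+\eta w^\circ)/2$ and $w_s:=\xi+s\bar w$. By Taylor's formula, $\hp+sw_s\in\fC$ for small $s$, and then $k_s(w_s)=\kappa_0(\xi)-\eta b^\top w^\circ$. Therefore $\underline\kappa=\kappa_0$. This function is convex and lower semicontinuous, so it equals $\kappa$.

For $s\le1$ we have $\Psi_s(sa)\le\min(s^2a^2,|a|)\le\min(a^2,|a|)$. Since $\int\min(|z|^2,|z|)\,\nu(dz)<\infty$, dominated convergence gives $q_s(w_s-\xi)\to0$. As $\eta$ is arbitrary, $r_s(\xi)\to0$. The bound $r_s\le q_0$ now yields \Rh.
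\end{proof}

\begin{lem}\label{lemAvg}
Fix $(\omega,t)$. Let $s_j\downarrow0$ and $w_j\in\R^d$. Let $\tilde w_n=\sum_{j\ge n}\lambda^n_jw_j$ be finite convex combinations with $q_1(\tilde w_n-\xi)\to0$. Then, for every $\eta>0$,
\[
\kappa(\xi)\le\liminf_n\sum_j\lambda_j^n\big(k_{s_j}(w_j)+\eta q_1(w_j)\big).
\]
\end{lem}
\begin{proof}
Project all vectors onto $\mathfrak N^\perp$, so that $\tilde w_n\to\xi$. Along a subsequence realizing a finite lower limit, $\sum_j\lambda_j^n|w_j|$ is bounded. Let $p^\top w-a$ be an affine minorant of $\kappa$. Necessarily $a\ge0$.

Fix $L>0$. By compactness, for small $s$ we have $k_s(w)\ge p^\top w-a-1/L$ on $\{|w|\le L\}$. For $|w|>L$, we have $k_s(w)\ge\frac{|w|}Lk_s(Lw/|w|)$. Hence, for small $s$ and all $w$,
\[
k_s(w)\ge p^\top w-(a+1/L)(1+|w|/L).
\]
Average this inequality, let $n\to\infty$ and then $L\to\infty$, and take the supremum over the affine minorants.
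\end{proof}

\begin{lem}\label{lemMart}
Let $K$ be predictable and $s>0$.
\begin{enumerate}
\item If $\int(q_s(K)+|b^\top K|)\,d\m<\infty$, then $Y:=K\cdot\Gamma-\int b^\top K\,d\Lambda$ is a martingale and $\E[\Psi_s(\sup_t|Y_t|)]\le C\int q_s(K)\,d\m$.
\item Let $Y=K\cdot\Gamma$, and let $\tau\le T$ be a stopping time with $Y_\tau\in\mathbb L^1$ and $|sY|\le\delta\le1$ on $[0,\tau)$. Then
\[
\gamma\int_{[0,\tau]}q_s(K)\,d\m\le\E[\Psi_s(Y_\tau)]+\frac\delta s\int_{[0,\tau]}|b^\top K|\,d\m .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Replacing $K$ by $sK$, we may take $s=1$.

(1) Write $Y=Y'+Y''$, where $Y''$ is the compensated sum of the jumps of $K\cdot\Gamma$ that exceed $1$ in absolute value. By Doob's inequality and \eqref{Psi}, both $\E[\sup|Y'|^2]$ and $\E[\sup|Y''|]$ are at most $C\int q_1(K)\,d\m$. Moreover, $\Psi(\sup|Y|)\le\sup|Y'|^2+2\sup|Y''|$.

(2) The stopped process $Y^\tau$ has an integrable supremum, so it is special. For $|a|\le1$ and all $j\in\R$,
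\[
|\Psi'(a)|\le|a|,\qquad\Psi''(a)\ge\gamma,\qquad\Psi(a+j)-\Psi(a)-\Psi'(a)j\ge\gamma\Psi(j).
\]
Apply It\^o's formula to $\Psi(Y^\tau)$, localize the local martingale term, take expectations, and compensate the sum of jumps.
\end{proof}

\subsection{Rescaling the problem}
Define the random concave increasing function
\[
\phi(z):=\frac{U(\hX_Tz)-U(\hX_T)}{\hX_TU'(\hX_T)},\qquad z\ge0 .
\]
It satisfies $\phi(1)=0$, $\phi'(1)=1$ and $\phi''(1)=-A(\hX_T)$. By Assumption \ref{asU}, the ratio $\phi'(\lambda z)/\phi'(z)$ lies between $\lambda^{-c_1}$ and $\lambda^{-c_2}$. Hence
\begin{equation}\label{phiBounds}
\int_1^zt^{-c_2}dt\le\phi(z)\le\int_1^zt^{-c_1}dt ,
\end{equation}
\begin{equation}\label{phiScale}
\phi(\lambda z)=\phi(\lambda)+\vartheta\phi(z)\quad\text{with $\vartheta$ between $\lambda^{1-c_1}$ and $\lambda^{1-c_2}$}.
\end{equation}
Also, $-\phi''$ lies between two positive constants on each compact subset of $(0,\infty)$, and $\phi$ is sublinear at infinity. Both statements hold uniformly in $\omega$.

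Since $0\le a-\log(1+a)\le a^2$ for $a\ge-1/2$, the formula for the stochastic exponential gives
\begin{equation}\label{logN}
-\log N^\eps_T=\eps F+\tfrac12\eps^2G_\eps,\qquad0\le G_\eps\le2G,\qquad G_\eps\to G\ \text{a.s.}
\end{equation}
With $\Xi:=1+F^2+G\in\mathbb L^1$, we get $\Psi(\log N_T^\eps)\le2\eps^2\Xi$. As $1_{\cT_\eps}\to0$ a.s., it follows that
\begin{equation}\label{tailSmall}
\E\big[(1+|\log N_T^\eps|)1_{\cT_\eps}\big]=o(\eps^2).
\end{equation}
For $Z\in\cZ$ and, in the second formula, for its positive multiples, we set
\[
D(Z):=\E[\Psi(Z_T-1)]+1-\E[Z_T],\qquad g_\eps^\pm(Z):=\E\big[\phi(Z_T/N^\eps_T)^\pm1_{\cT_\eps}\big].
\]
The functional $D$ is convex and $D(1)=0$.

Now fix $s_n\downarrow0$ and $h^n\to h$. All statements below are for large $n$. Put
\[
\eps_n:=s_nh^n_2,\qquad \lambda_n:=1+\frac{s_nh_1^n}x,\qquad\ell_n:=\log\frac{\lambda_n}{N_T^{\eps_n}},\qquad\cT_n:=\cT_{\eps_n}.
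\]
Then $\ell_n/s_n\to f^h$ a.s. Off $\cT_n$, we have $|\ell_n|\le2$ and $\ell_n^2\le Cs_n^2\Xi$. On $\cT_n$, we have $1\le Cs_n^2\Xi$. For $a\ge-1$ and $Z\in\cZ$, define
\[
\chi_n(a):=a+\big(\ell_n-\phi((1+a)e^{\ell_n})\big)1_{\cT_n^c},\qquad
I_n(Z):=\frac2{s_n^2}\Big(\E[\chi_n(Z_T-1)]+1-\E[Z_T]\Big).
\]
Both are convex. We have
\[
u(\lambda_nx,\eps_n)-u(x,0)=xy\sup_{Z\in\cZ}\E\big[\phi(Z_Te^{\ell_n})\big].
\]
Splitting this expectation over $\cT_n$ and its complement, and using \eqref{logN} and \eqref{tailSmall}, we obtain
\begin{equation}\label{master}
\frac2{s_n^2}\Big(u(\lambda_nx,\eps_n)-u(x,0)-s_nxy\E[f^{h^n}]\Big)=Q(h)+xy\big(I(h)-m_n\big)+o(1),
\end{equation}
where, with the convention $\infty-\infty=\infty$,
\begin{equation}\label{mn}
m_n:=\inf_{Z\in\cZ}\Big\{I_n(Z)-\frac2{s_n^2}g^+_{\eps_n}(\lambda_nZ)+\frac2{s_n^2}g^-_{\eps_n}(\lambda_nZ)\Big\}.
\end{equation}
So the expansion along our sequence means that $m_n\to I(h)$.

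\begin{lem}\label{lemChi}
For $a\ge-1$ and $\eta>0$, we have
\begin{align}
\chi_n(a)&\ge\chi_n(a_0)+\chi_n'(a_0)(a-a_0)+\gamma\Psi(a-a_0)&&\text{off }\cT_n,\text{ if }|a_0|\le\tfrac12,\label{chi1}\\
\chi_n(a)&\ge\gamma\Psi(a)-Cs_n^2\Xi,\label{chi2}\\
|\chi_n(a)|&\le C_\eta\big(\Psi(a)+s_n^2\Xi\big)&&\text{if }a\ge\eta-1.\label{chi3}
\end{align}
Consequently,
\begin{equation}\label{coercive}
I_n(Z)\ge\gamma s_n^{-2}D(Z)-C,\qquad\text{and}\qquad I_n(Z)\le C\big(1+s_n^{-2}D(Z)\big)\ \text{ if }Z\ge\tfrac12 .
\end{equation}
Moreover, a.s., if $a_n\to a$ in $\R$, then
\[
\frac{2\chi_n(s_na_n)}{s_n^2}\to\Phi(a):=a^2+(A(\hX_T)-1)(a+f^h)^2,\qquad\frac{\chi_n'(s_na_n)}{s_n}\to\tfrac12\Phi'(a).
\]
\end{lem}
\begin{proof}
On $\cT_n$, the bounds \eqref{chi2} and \eqref{chi3} follow from $\chi_n(a)=a$ and $\Psi(a)-2\le a\le\Psi(a)+1$.

Off $\cT_n$, $\chi_n''$ lies between two positive constants on compact subsets of $(-1,\infty)$. Together with convexity, this gives \eqref{chi1}. We also have $|\chi_n(0)|\le C\ell_n^2$ and $|\chi_n'(0)|\le C|\ell_n|$. So Taylor's formula and \eqref{chi1} give \eqref{chi2} and \eqref{chi3} for $a$ in any bounded set. For large $a$, uniform sublinearity of $\phi$ gives $a/2\le\chi_n(a)\le2a$. The limits follow from Taylor's formula for $\phi$ at $1$.
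\end{proof}

\subsection{The limit of the rescaled problems}
The next proposition is the core of the paper. It uses neither the tail conditions nor any assumption on $\fC$. Write $\hH:=H^h$ and $\hM:=\hH\cdot\Gamma$.

\begin{prop}\label{propCore}
\begin{enumerate}
\item $\liminf_n\inf_{\cZ}I_n\ge I(h)$.
\item If $Z^n\in\cZ$ and $I_n(Z^n)\to I(h)$, then $\int r_{s_n}(\hH)\,d\m\to0$, and $(Z^n-1)/s_n\to\hM$ in the semimartingale topology.
\item If $\int r_{s_n}(\hH)\,d\m\to0$, then $\inf_\cZ I_n\to I(h)$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1) and (2), let $Z^n\in\cZ$ satisfy $\sup_nI_n(Z^n)<\infty$. We may pass to subsequences, and we assume that all bounded numerical sequences below converge. Put
\[
W^n:=\frac{Z^n-1}{s_n}=K^n\cdot\Gamma,\qquad\alpha_n:=W_T^n,\qquad\delta_n:=-\frac{2\E[\alpha_n]}{s_n}\ge0 .
\]
By \eqref{coercive}, $\E[\Psi_{s_n}(\alpha_n)]$ and $\delta_n$ are bounded. By \eqref{Psi},
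\[
|a|1_{\{|a|>L\}}\le3(1/L+s_n)\Psi_{s_n}(a),
\]
so $(\alpha_n)$ is uniformly integrable. We may thus assume $\alpha_n\to\alpha$ weakly in $\mathbb L^1$, and then $\E[\alpha]=0$. By weak lower semicontinuity, $\E[\Psi_s(\alpha)]\le C$ for every $s>0$. Hence $\alpha\in\mathbb L^2$. Let $M_t:=\E[\alpha|\mathcal F_t]$.

\emph{Step 1: the terminal cost.} Let $B_L:=\{|\alpha|+\Xi\le L\}$. For large $n$, this set is disjoint from $\cT_n$, and on it \eqref{chi1} gives
\[
\frac{\chi_n(s_n\alpha_n)}{s_n^2}\ge\frac{\chi_n(s_n\alpha)}{s_n^2}+\frac{\chi_n'(s_n\alpha)}{s_n}(\alpha_n-\alpha)+\gamma\Psi_{s_n}(\alpha_n-\alpha).
\]
On $B_L$, the first two fractions on the right converge boundedly. By uniform integrability and weak convergence, the integral of the middle term over $B_L$ tends to $0$. Off $B_L$, \eqref{chi2} and \eqref{Psi} bound the left-hand side from below by $\gamma\Psi_{s_n}(\alpha_n-\alpha)-C(\alpha^2+\Xi)$. Letting $n\to\infty$ and then $L\to\infty$, we get
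\begin{equation}\label{step1}
\lim\frac2{s_n^2}\E[\chi_n(s_n\alpha_n)]\ge\E[\Phi(\alpha)]+\gamma\lim\E[\Psi_{s_n}(\alpha_n-\alpha)].
\end{equation}

\emph{Step 2: stopping.} Write $W^n=M^n+P^n$ with $M^n_t:=\E[\alpha_n|\mathcal F_t]$. As $W^n$ is a supermartingale, $P^n$ is a nonnegative supermartingale, and $P_0^n=s_n\delta_n/2$. So $\sup_t|W_t^n|$ is bounded in probability. Define
\[
\tau_n:=\inf\{t:|W^n_t|\vee|M_t|>s_n^{-1/2}\}\wedge T,\qquad H^n:=\frac{K^n1_{[0,\tau_n]}}{1+\sqrt{s_n}},\qquad p_n:=\frac{2\E[P^n_{\tau_n}]}{s_n}.
\]
Then $\bR(\tau_n<T)\to0$ and $0\le p_n\le\delta_n$. On $[0,\tau_n]$ we have $s_n(K^n)^\top\Delta\Gamma\ge-Z^n_-\ge-1-\sqrt{s_n}$. Hence $\hp+s_nH^n\in\fC$ a.e.

The stopped supermartingale $(W^n)^{\tau_n}$ has an integrable supremum. Its Doob--Meyer decomposition therefore gives
\begin{equation}\label{drift}
(1+\sqrt{s_n})\int k_{s_n}(H^n)\,d\m=-\frac2{s_n}\E[W^n_{\tau_n}]=\delta_n-p_n .
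\end{equation}
In particular, $\int|b^\top H^n|\,d\m=O(s_n)$. By Jensen's inequality and \eqref{Psi},
\begin{equation}\label{stopped}
\E[\Psi_{s_n}(W^n_{\tau_n})]\le2\E[\Psi_{s_n}(\alpha_n)]+p_n,\qquad
\E[\Psi_{s_n}(W^n_{\tau_n}-M_{\tau_n})]\le2\E[\Psi_{s_n}(\alpha_n-\alpha)]+p_n .
\end{equation}
The first bound and Lemma \ref{lemMart}(2) yield $\sup_n\int q_{s_n}(H^n)\,d\m<\infty$. Finally,
\begin{equation}\label{L1close}
\E|W^n_{\tau_n}-\alpha_n|\le2\E[|\alpha_n|1_{\{\tau_n<T\}}]+s_np_n/2\to0 .
\end{equation}
So $H^n\cdot\Gamma_T\to\alpha$ weakly in $\mathbb L^1$.

\emph{Step 3: proof of {\rm(1)}.} By Mazur's lemma, there are finite convex combinations $\tilde H^n$ of $H^n,H^{n+1},\dots$ with $\tilde H^n\cdot\Gamma_T\to\alpha$ in $\mathbb L^1$. Each $\tilde H^n\cdot\Gamma$ is the sum of a martingale and a drift, and the variations of the drifts tend to $0$ in $\mathbb L^1$. Hence $\tilde H^n\cdot\Gamma\to M$ in the semimartingale topology, and $M=H\cdot\Gamma$ for some $H$. Since $M$ is a square-integrable martingale, $b^\top H=0$ a.e.\ and $\int q_0(H)\,d\m<\infty$.

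Apply Lemma \ref{lemMart}(2) to $Y=(\tilde H^n-H)\cdot\Gamma$, with $s=\delta=1$ and the exit time of $Y$ from $[-1,1]$. The right-hand side tends to $0$, and so does the probability of exit. Thus $q_1(\tilde H^n-H)\to0$ in measure, and a.e.\ along a subsequence. Lemma \ref{lemAvg}, Fatou's lemma and the bound on $\int q_{s_n}(H^n)\,d\m$ give, after letting $\eta\downarrow0$,
\begin{equation}\label{step3}
\int\kappa(H)\,d\m\le\lim\int k_{s_n}(H^n)\,d\m .
\end{equation}
So $H\in\mathcal H$. Combining \eqref{step1}, \eqref{drift} and \eqref{step3}, we obtain
\begin{equation}\label{liminf}
\lim I_n(Z^n)\ge\E[\Phi(H\cdot\Gamma_T)]+\int\kappa(H)\,d\m+\gamma\lim\E[\Psi_{s_n}(\alpha_n-\alpha)]+\lim p_n .
\end{equation}
The right-hand side is at least $I(h)$, which proves (1).

\emph{Step 4: proof of {\rm(2)}.} If $I_n(Z^n)\to I(h)$, then \eqref{liminf} shows that $M=\hM$, that its last two limits vanish, and that \eqref{step3} is an equality. We may take $H=\hH$.

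Apply Lemma \ref{lemMart}(2) with $K=K^n-\hH$, $s=s_n$, $\tau=\tau_n$ and $\delta=2\sqrt{s_n}$. By the second bound in \eqref{stopped}, we get $\int_{[0,\tau_n]}q_{s_n}(K^n-\hH)\,d\m\to0$. Since $q_0(\hH)$ is integrable and $\bR(\tau_n<T)\to0$, it follows that
\[
\int q_{s_n}(H^n-\hH)\,d\m\to0 .
\]
Along a subsequence, $H^n\to\hH$ modulo $\mathfrak N$ a.e. So $\liminf k_{s_n}(H^n)\ge\kappa(\hH)$ a.e., and by dominated convergence $\int(\kappa(\hH)-k_{s_n}(H^n))^+d\m\to0$. Equality in \eqref{step3} then forces $\int(k_{s_n}(H^n)-\kappa(\hH))^+d\m\to0$. Hence $\int r_{s_n}(\hH)\,d\m\to0$.

We also have $\alpha_n\to\hM_T$ in $\mathbb L^1$, and so $H^n\cdot\Gamma_T\to\hM_T$ in $\mathbb L^1$ by \eqref{L1close}. As in Step 3, $H^n\cdot\Gamma\to\hM$ in the semimartingale topology. The same is true for $W^n$, which equals $(1+\sqrt{s_n})H^n\cdot\Gamma$ on $\{\tau_n=T\}$.

\emph{Step 5: proof of {\rm(3)}.} Enumerate $\mathbb Q^d$, and now let $H^n$ be the first vector that attains the infimum in $r_{s_n}(\hH)$ up to $s_n$. Then $H^n$ is predictable, $\hp+s_nH^n\in\fC$, and
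\begin{equation}\label{recov}
\int\Big(q_{s_n}(H^n-\hH)+\big(k_{s_n}(H^n)-\kappa(\hH)\big)^+\Big)d\m\to0 .
\end{equation}
The drift of $Y^n:=H^n\cdot\Gamma$ is decreasing, with terminal value $-s_nV_n$, where $V_n:=\frac12\int_0^Tk_{s_n}(H^n)\,d\Lambda$. By \eqref{recov}, $(V_n)$ is uniformly integrable. As $\Psi_{s_n}(s_nV_n)\le\min(s_n^2V_n^2,V_n)$, the expectation of the left-hand side tends to $0$. Together with Lemma \ref{lemMart}(1), this gives
\begin{equation}\label{recov2}
\E\big[\Psi_{s_n}(\sup\nolimits_t|Y^n_t-\hM_t|)\big]\to0 .
\end{equation}

Fix $\eta\in(0,1/2)$ and define
\[
\sigma_n:=\inf\{t:s_n|Y^n_t|>\eta\}\wedge T,\qquad Z^n:=1+(1-2\eta)s_n(Y^n)^{\sigma_n}.
\]
Since $s_n\Delta Y^n\ge-1$, we have $Z^n\ge1-(1-2\eta)(1+\eta)\ge\eta$, so $Z^n\in\cZ$. By \eqref{recov2}, $\bR(\sigma_n<T)\to0$ and $\E[\Psi_{s_n}(Y^n_{\sigma_n}-\hM_T)]\to0$. By \eqref{chi3}, the variables $s_n^{-2}\chi_n(Z^n_T-1)$ are therefore uniformly integrable. Also, $2s_n^{-2}(1-\E[Z_T^n])\le2\E[V_n]$. Lemma \ref{lemChi} and \eqref{recov} now give
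\[
\limsup I_n(Z^n)\le\E[\Phi((1-2\eta)\hM_T)]+\int\kappa(\hH)\,d\m .
\]
Let $\eta\downarrow0$ and use (1).
\end{proof}

\subsection{The tail conditions}
By \eqref{phiScale} and \eqref{tailSmall}, uniformly in $Z$ and locally uniformly in $\lambda>0$,
\begin{equation}\label{gScale}
\min_i\lambda^{1-c_i}\,g^\pm_\eps(Z)-o(\eps^2)\le g_\eps^\pm(\lambda Z)\le\max_i\lambda^{1-c_i}\,g^\pm_\eps(Z)+o(\eps^2).
\end{equation}

\begin{lem}\label{lemTail}
In \Tp\ and \Tm, near-optimality of $X^\eps=\hX Z^\eps$ may be replaced by $D(Z^\eps)=O(\eps^2)$, with or without the further requirement $Z^\eps\ge\frac12$. Under \Tp,
\begin{equation}\label{gUnif}
g_\eps^+(Z)\le o(1)\big(\eps^2+D(Z)\big)\quad\text{as $\eps\downarrow0$, uniformly in }Z\in\cZ .
\end{equation}
\end{lem}
\begin{proof}
The expectations in \Tp\ and \Tm\ equal $xy\,g_\eps^\pm(Z^\eps)$, and $u(x,0)-\mathbb E[U(\hX_TZ_T)]=-xy\E[\phi(Z_T)]$. We have $a-\phi(1+a)\ge\gamma\Psi(a)$ for $a\ge-1$, and $a-\phi(1+a)\le C\Psi(a)$ for $a\ge-1/2$. Hence $-\E[\phi(Z_T)]\ge\gamma D(Z)$, and $-\E[\phi(Z_T)]\le CD(Z)$ if $Z\ge1/2$. The process $(1+Z)/2$ dominates both $1/2$ and $Z/2$, and $D((1+Z)/2)\le D(Z)$. The first claim follows from monotonicity of $\phi$ and \eqref{gScale}.

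So \Tp\ implies $\sup\{g^+_\eps(Z'):D(Z')\le\eps^2\}=o(\eps^2)$. Given $Z$, put $\lambda:=\eps^2/(\eps^2+D(Z))$ and $Z':=1+\lambda(Z-1)$. Then $D(Z')\le\eps^2$. On $\{N^\eps_T<1\}$, concavity gives $\phi(Z_T/N_T^\eps)^+\le\lambda^{-1}\phi(Z'_T/N_T^\eps)^+$. On $\{N_T^\eps\ge1\}$, sublinearity gives $\phi(Z_T/N_T^\eps)^+\le\eta\Psi(Z_T-1)+C_\eta$ for every $\eta>0$. Thus
\[
g_\eps^+(Z)\le\lambda^{-1}g_\eps^+(Z')+\eta D(Z)+C_\eta\bR(\cT_\eps),
\]
and \eqref{gUnif} follows from \eqref{tailSmall}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propTails}]
We use \eqref{phiBounds}, \eqref{tailSmall} and Lemma \ref{lemTail}. Write $N:=N_T^\eps$.

(1) Let $D(Z^\eps)=O(\eps^2)$. Then $\E[Z^\eps_T1_{\cT_\eps}]\le D(Z^\eps)+2\bR(\cT_\eps)=O(\eps^2)$. If $c_1\ge1$, then $\phi(z/N)^+\le\eta z+C_\eta+|\log N|$ for every $\eta>0$, which gives \Tp. If $c_1<1$, then $\phi(z)^+\le Cz^{1-c_1}$, and H\"older's inequality gives
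\[
g_\eps^+(Z^\eps)\le C\,\E[Z_T^\eps1_{\cT_\eps}]^{1-c_1}\,\E[N^{1-1/c_1}1_{\cT_\eps}]^{c_1}=o(\eps^2).
\]
With $\Theta:=F^++G$, \eqref{logN} gives $N^{1-1/c_1}1_{\cT_\eps}\le1_{\cT_\eps}+(\eps\Theta)^3e^{\eps\Theta/c_1}$. So an exponential moment of $\Theta$ suffices.

(2) Take $Z^\eps=1$. We have $\phi(1/N)^-\le|\log N|$ if $c_2\le1$, and $\phi(1/N)^-\le CN^{c_2-1}$ otherwise. In the latter case, $N^{c_2-1}1_{\cT_\eps}\le1_{\cT_\eps}+(\eps F^-)^3e^{c_2\eps F^-}$.

(3) Let $\tau:=\inf\{t:N_t^\eps>e\}$, with $\inf\emptyset=\infty$. Since $N^\eps\le\exp(\eps\theta\cdot R)$, we have $\bR(\tau\le T)=o(\eps^2)$. Bounded jumps give $N_\tau^\eps\le C$ on $\{\tau\le T\}$. Follow $\hX$ until $\tau$ and then hold the num\'eraire, that is, put $X_t:=\hX_{t\wedge\tau}N^\eps_t/N^\eps_{t\wedge\tau}$ and $Z:=X/\hX$. As $\Psi(a)-a\le2$ for $a\ge-1$, we have $D(Z)\le2\bR(\tau\le T)$. Moreover,
\[
g_\eps^-(Z)\le C\bR(\cT_\eps)+C\E\big[(\hX_T/\hX_\tau)^{c_2-1}1_{\{\tau\le T\}}\big]=o(\eps^2).\qedhere
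\]
\end{proof}

\subsection{Proofs of Theorems \ref{thmEnv}, \ref{thmMain}, \ref{thmExact} and \ref{thmOpt}}
We first compare $m_n$ with $\inf_\cZ I_n$.

Suppose \Tp. By \eqref{gScale}, \eqref{gUnif} and \eqref{coercive}, the term with $g^+$ in \eqref{mn} is at most $o(1)(C+I_n(Z))$ in absolute value, uniformly in $Z$. With Proposition \ref{propCore}(1), this gives
\begin{equation}\label{lower}
\liminf m_n\ge I(h).
\end{equation}
It also shows that, if $m_n\to I(h)$ and $Z^n$ attains $m_n$ up to $o(1)$, then
\begin{equation}\label{optimizers}
I_n(Z^n)\to I(h),\qquad D(Z^n)=O(s_n^2),\qquad g^-_{\eps_n}(Z^n)=o(s_n^2).
\end{equation}

Suppose \Tm, and take $\bar Z^n\ge1/2$ with $D(\bar Z^n)=O(s_n^2)$ and $g^-_{\eps_n}(\bar Z^n)=o(s_n^2)$. Let $Z^n$ minimize $I_n$ up to $o(1)$, and insert $(1-\eta)Z^n+\eta\bar Z^n$ in \eqref{mn}. This process dominates $\eta\bar Z^n$, so the term with $g^-$ tends to $0$ by \eqref{gScale}. By convexity and \eqref{coercive}, its $I_n$-value is at most $I_n(Z^n)+C\eta$. Letting $\eta\downarrow0$, we get
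\begin{equation}\label{upper}
\limsup m_n\le\limsup\inf_\cZ I_n\le\limsup I_n(1)<\infty .
\end{equation}
If all $\eps_n$ vanish, then $m_n=\inf_\cZ I_n$, and no tail condition is needed.

\begin{proof}[Proof of Theorem \ref{thmEnv}]
Every sequence of nonzero perturbations tending to $0$ has a subsequence of the form $s_nh^n$ with $|h^n|=1$ and $h^n\to h$. Along it, $m_n$ is bounded by \eqref{lower} and \eqref{upper}. Now use \eqref{master}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmExact} and \ref{thmMain}]
The inequality under \Tp\ is \eqref{lower}. If \Tp, \Tm\ and \Rh\ hold, then \eqref{lower}, \eqref{upper} and Proposition \ref{propCore}(3) give $m_n\to I(h)$, for any $h^n\to h$. So (2) and (3) imply (1). The case $h_2=0$ is Proposition \ref{propCore}.

Assume (1) and (2). Choose $Z^s\in\cZ$ optimal up to $o(s^2)$ for the perturbation $sh$. Then \eqref{optimizers} holds along every sequence $s_n\downarrow0$. This gives \Tm\ by Lemma \ref{lemTail}, and \Rh\ by Proposition \ref{propCore}(2).

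Assume (3), and suppose that \Tp\ fails. Then there are $\eps_n\downarrow0$ and $\tilde Z^n\ge1/2$ in $\cZ$ with $D(\tilde Z^n)=O(\eps_n^2)$ and $g^+_{\eps_n}(\tilde Z^n)\ge\gamma\eps_n^2$. Put $s_n:=\eps_n/h_2$. With $Z^n$ and $\bar Z^n$ as in the proof of \eqref{upper}, insert $(1-2\eta)Z^n+\eta\bar Z^n+\eta\tilde Z^n$ in \eqref{mn}. By convexity, \eqref{coercive}, \eqref{gScale} and Proposition \ref{propCore}(3),
\[
\limsup m_n\le I(h)+C\eta-\gamma\eta^{1-c_1},
\]
with $C$ and $\gamma$ independent of $\eta\in(0,1/2)$. For small $\eta$, the right-hand side is less than $I(h)$. So (1) fails.

Now suppose \Tp, \Tm, and \Rh\ for all $h$. By Lemma \ref{lemC2}, this includes the setting of Theorem \ref{thmMain}. The subsequence argument used for Theorem \ref{thmEnv}, with the continuity and homogeneity of $Q$, gives \eqref{expU}.

For \eqref{expV}, let $s_n\downarrow0$ and $h^n\to h$, and consider the concave functions
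\[
\psi_n(a):=\frac2{s_n^2}\Big(u(x+s_na,s_nh_2^n)-(x+s_na)(y+s_nh_1^n)-v(y,0)+s_nxh_1^n-s_nxyh_2^n\E[F]\Big).
\]
By \eqref{expU}, $\psi_n(a)\to Q(a,h_2)-2ah_1$ for every $a\in\R$. From \eqref{aux} and $\E[H\cdot\Gamma_T]=0$, we get $Q(a,0)\le-c_1ya^2/x$. By continuity and homogeneity of $Q$, the limit of $\psi_n$ therefore tends to $-\infty$ as $|a|\to\infty$. Concavity then implies that $\sup\psi_n$ converges to the maximum of the limit. By conjugacy of $u$ and $v$, this is \eqref{expV}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corExact}]
(1) Combine Theorems \ref{thmMain} and \ref{thmExact} with Lemma \ref{lemC2} and Proposition \ref{propTails}.

(2) We have $Q\le Q^\circ$. By uniqueness of the minimizers, $Q(h)=Q^\circ(h)$ if and only if $\kappa(H^{\circ,h})=0$ a.e. In that case we may take $H^h=H^{\circ,h}$, and \Rh\ becomes \eqref{oldCrit}. So it suffices to see that each of the two properties forces $Q(h)=Q^\circ(h)$. The expansion with $Q^\circ$ does so by \eqref{lower}. Condition \eqref{oldCrit} does so by the definition of $\underline\kappa$, applied along an a.e.\ convergent subsequence.
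\end{proof}

\begin{proof}[Proof of Theorem \ref{thmOpt}]
Let $s_n\downarrow0$ and $h^n\to h$. The optimizer is $\hX(\lambda_nx,\eps_n)=\lambda_n\hX Z^n/N^{\eps_n}$, where $Z^n$ attains $m_n$ and $m_n\to I(h)$. By \eqref{optimizers} and Proposition \ref{propCore}(2), $W^n:=(Z^n-1)/s_n\to\hM$ in the semimartingale topology. As $\ell_n/s_n\to f^h$, the first assertion follows.

Next, $Z^n=\mathcal E((\hp(\lambda_nx,\eps_n)-\hp)\cdot\Gamma)$, and $Z^n\to1$ uniformly in probability. Hence
\[
\frac{\hp(\lambda_nx,\eps_n)-\hp}{s_n}\cdot\Gamma=\frac1{Z^n_-}\cdot W^n\to\hH\cdot\Gamma .
\]
It remains to note that $K\cdot R=K\cdot\Gamma+[K\cdot\Gamma,\hp\cdot R]$, and that the bracket is continuous in the semimartingale topology.
\end{proof}

\subsection{Proof of Theorem \ref{thmC11}}
Put $\Theta:=1+|F|+G$. By Proposition \ref{propTails}, Theorem \ref{thmEnv} applies. Together with concavity of $u(\cdot,\eps)$, it shows that for small $r$ we have $y':=u_x(p')\in[y/2,2y]$ for all $p'=(x',\eps')\in B$. Let $\bR'$, $\E'$ and $\phi_{p'}$ be the analogues of $\bR$, $\E$ and $\phi$ at $p'$. We first show that, for some $\delta'>0$ and all small $r$,
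\begin{equation}\label{unifMom}
\sup_{p'\in B}\E'[e^{\delta'\Theta}]<\infty .
\end{equation}
A uniform bound of this kind is proposed in \cite{MS19} as an additional hypothesis. Here it follows from \eqref{expMom}.

With $z:=\hX_T(p')/\hX_T$, we have $d\bR'/d\bR=\frac{xy}{x'y'}z\phi'(z)$. The budget constraints at the points $(x,0)$ and $p'$ give
\[
\E[zN_T^{\eps'}]\le x'/x,\qquad\E[\phi'(z)/N_T^{\eps'}]\le y'/y .
\]
Let $\lambda:=\max(1/2,1-c_1,1-1/c_2)<1$. If $z\ge1$, then $z\phi'(z)\le z^{1-c_1}\le z^\lambda$. If $z\le1$, then $1\le\phi'(z)\le z^{-c_2}$, and so $z\phi'(z)\le\phi'(z)^\lambda$. Since $|\log N_T^{\eps'}|\le r\Theta$, H\"older's inequality yields
\[
\E'[e^{\delta'\Theta}]\le C\,\E\big[e^{(\delta'+r)\Theta/(1-\lambda)}\big]^{1-\lambda}.
\]
This proves \eqref{unifMom}.

Let $\mathfrak l(p'):=\log(x'/N_T^{\eps'})$. From the formula for the stochastic exponential, $\mathfrak l$ is $C^2$ on $B$, with first and second derivatives bounded by $C\Theta$. For $p''\in B$ and $\ell:=\mathfrak l(p'')-\mathfrak l(p')$, we have
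\[
u(p'')-u(p')=x'y'\sup_Z\E'[\phi_{p'}(Z_Te^\ell)],
\]
where $Z$ ranges over a set of nonnegative processes that contains $1$ and satisfies $\E'[Z_T]\le1$. Use \eqref{phiBounds} with $c_1$ replaced by $\min(c_1,1/2)$ and $c_2$ by $\max(c_2,2)$. An explicit maximization gives
\[
\phi_{p'}(e^\ell)\ge\ell-C\ell^2e^{C|\ell|},\qquad\sup_{a\ge0}\{\phi_{p'}(ae^\ell)-a+1\}\le\ell+C\ell^2e^{C|\ell|}.
\]
For small $r$, \eqref{unifMom} therefore implies
\[
\big|u(p'')-u(p')-x'y'\E'[\nabla\mathfrak l(p')]^\top(p''-p')\big|\le C|p''-p'|^2,\qquad p',p''\in B .
\]
So $u$ is differentiable on $B$. Comparing these estimates for two base points, on a square whose side is of the order of their distance, shows that $\nabla u$ is Lipschitz. Rademacher's theorem gives twice differentiability almost everywhere.

Finally, the functions $h\mapsto s^{-2}\big(u(x+sh_1,sh_2)-u(x,0)-sxy\E[f^h]\big)$ have uniformly Lipschitz gradients vanishing at $0$. Under \eqref{expU}, they converge to $Q/2$. By the Arzel\`a--Ascoli theorem, their gradients converge to $\nabla Q/2$ locally uniformly. \qed

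\section{Counterexamples}\label{secEx}

Throughout this section, $x=1$ and $U(z)=-1/z$, so that $A\equiv2$. The first two examples are one-period models with bounded returns and constant $\theta$. They satisfy every hypothesis of \cite{Mos20} except sigma-boundedness, and $\cT_\eps$ is empty for small $\eps$. As in \cite[Example 3]{KS06a}, the natural constraints bind. The first example shows that $Q$ must be allowed to be nonquadratic.

\begin{exa}\label{exOne}
Under a probability $\mathbf Q$, let $\zeta\ge-1/2$ be unbounded, square-integrable and centered. Let $d\mathbb P/d\mathbf Q$ be proportional to $1/(1+\zeta)$, and let the only stock have return $-\zeta/(1+\zeta)$ at time $T=1$. Its price is a $\mathbb P$-optimal wealth process, because $\mathbf Q$ is the associated measure $\bR$ and all relative wealths $1-w\zeta$ have $\mathbf Q$-mean one. Here $\Gamma_1=-\zeta$ and $b=0$. Since $\zeta$ is unbounded, $\kappa(\xi)=0$ for $\xi\le0$ and $\kappa(\xi)=\infty$ otherwise. For $\theta=\pm1$, we have $F=\theta\zeta/(1+\zeta)$, $G=F^2$, and
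\[
I(0,1)=\min_{\xi\le0}\E\big[\xi^2\zeta^2+(F-\xi\zeta)^2\big].
\]
The minimum equals $\E[F^2]$ for $\theta=1$ and is strictly smaller for $\theta=-1$. Thus $\eps\mapsto u(1,\eps)$ has second-order expansions on both sides of $0$, with different coefficients.
\end{exa}

With two stocks, the curvature can be nonzero, and it can oscillate.

\begin{exa}\label{exTwo}
Let $\mathbb D\subset[2,\infty)$ be closed and unbounded. Under $\mathbf Q$, let $(\zeta_1,\zeta_2)$ be square-integrable and symmetric in $\zeta_1$, with support
\[
\{(0,-\tfrac12)\}\cup\{(\pm m,m^2):m\in\mathbb D\}.
\]
We give the first point so much mass that $\mu:=-\E^{\mathbf Q}[\zeta_2]>0$. Let $d\mathbb P/d\mathbf Q$ be proportional to $1/(1+\zeta_2)$, and let
\[
R_1:=\frac{(\zeta_1,-\zeta_2)}{1+\zeta_2},\qquad\theta:=(1,0).
\]
Relative to the second stock, the portfolio $(0,1)+w$ is worth $1+w_1\zeta_1-w_2\zeta_2$. This is nonnegative exactly when
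\[
-2\le w_2\le-\beta(w_1),\qquad\beta(t):=\sup_{m\in\mathbb D}\frac{m|t|-1}{m^2}\ge0,
\]
and then its $\mathbf Q$-mean is $1+\mu w_2\le1$. Hence $\hp=(0,1)$, $\bR=\mathbf Q$, $\Gamma_1=(\zeta_1,-\zeta_2)$ and $b=(0,\mu)$. Take $h=(0,1)$. In both cases below, $\kappa(\xi)=\kappa_0\xi_1^2$ if $\xi_2=0$ and $\kappa(\xi)=\infty$ otherwise, with a constant $\kappa_0>0$. As $F=-\zeta_1/(1+\zeta_2)$, the minimizer in \eqref{aux} is $H^h=(\hat\xi,0)$ with
\[
\hat\xi=\frac{\E[\zeta_1^2/(1+\zeta_2)]}{2\E[\zeta_1^2]+\kappa_0}>0 .
\]

(a) Let $\mathbb D=[2,\infty)$. Then $\beta(t)=t^2/4$ for $|t|\le1$. So Assumption \ref{asC2} holds and $\kappa_0=\mu/2$. By Theorem \ref{thmMain} and symmetry, $u(1,\cdot)$ has a two-sided quadratic expansion. Its coefficient $Q(h)$ is strictly smaller than the value $Q^\circ(h)$ given by the formula of \cite{Mos20}.

(b) Let $\mathbb D=\{2^n:n\ge1\}$. For $0<|t|\le1$, the ratio $\beta(t)/t^2$ is the maximum of $(a-1)/a^2$ over $a\in|t|\mathbb D$. The function $(a-1)/a^2$ is at least $2/9$ exactly on $[3/2,3]$, and it attains its maximum $1/4$ at $a=2$. Therefore $\beta(t)/t^2\in[2/9,1/4]$, with the value $2/9$ at $t=3\cdot2^{-j}$ and the value $1/4$ at $t=2^{-j}$. It follows that $\kappa_0=4\mu/9$.

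Along $s_j=3\cdot2^{-j}/\hat\xi$, take $w=(\hat\xi,-\beta(s_j\hat\xi)/s_j)$. Then $k_{s_j}(w)=\kappa(H^h)$ and $w\to H^h$, so $r_{s_j}(H^h)\to0$.

Along $s_j=2^{-j}/\hat\xi$, the constraint with $m=2^{j+1}$ gives $k_{s_j}(w)\ge\frac\mu2\hat\xi(2w_1-\hat\xi)$. As $w\to H^h$, this bound tends to $\mu\hat\xi^2/2>\kappa(H^h)$. So $r_{s_j}(H^h)$ does not tend to $0$.

By Proposition \ref{propCore} and \eqref{master}, the quotient
\[
2\eps^{-2}\big(u(1,\eps)-u(1,0)-\eps y\E[F]\big)
\]
tends to $Q(h)$ along the first sequence and not along the second. Thus $u(1,\cdot)$ has no second-order expansion from the right, with any coefficient. Duplicating a stock gives such an example for every $d\ge2$.
\end{exa}

In the counterexample to \eqref{expMom} given in \cite{Mos20}, the perturbed value is infinite. One might hope that finiteness of $u$ and polynomial moments are enough. They are not.

\begin{exa}\label{exTail}
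Let $T=2$. Let $W$ be a Brownian motion, and let $J$ be independent of $W$ and revealed at time $1$, with $\mathbb P(J=n)=2^{-n}$ for $n\ge1$. Put $R=0$ on $[0,1]$, and $dR_t=J\,dt+dW_t$ and $\theta=J4^J$ on $(1,2]$. Given $J$, the $\eps$-model is a Black--Scholes market with market price of risk $J(1-\eps4^J)$. Hence
\[
u(1,\eps)=-\sum_{n\ge1}2^{-n}\exp\big(-n^2(1-\eps4^n)^2/4\big)\in[-1,0].
\]
Under $\bR$, the probability of $\{J=n\}$ is proportional to $2^{-n}e^{-n^2/4}$, and given $J$, the variable $R_T$ is normal with mean $J/2$ and variance $1$. So $F$ and $G$ have moments of all orders. However, for $\eps=4^{-j}$, a term-by-term comparison gives
\[
u(1,\eps)-u(1,0)\le-2^{-j}+\sum_{n\ge j}2^{-n}e^{-n^2/4}=-(1+o(1))\sqrt\eps .
\]
Thus $u(1,\cdot)$ is not even Lipschitz at $0$. Here \Tp\ holds and \Tm\ fails.
\end{exa}

\subsection*{On the scope of the results}
The bounds in Assumption \ref{asU} cannot be dropped, already for $\eps=0$, by \cite[Examples 1 and 2]{KS06a}. Two questions are not settled here. First, when \Rh\ fails and \Tp\ holds, Theorem \ref{thmExact} rules out the expansion with coefficient $Q(h)$. It does not decide, for a given market, whether an expansion with a smaller coefficient exists; in Example \ref{exTwo}(b), none does. Second, when $c_1<1<c_2$, we do not exclude that both tail conditions fail while their effects on $u$ cancel.

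\end{document}
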